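\documentclass[a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{natbib}
\newtheoremstyle{mathfin}{3pt}{3pt}{\itshape}{}{\scshape}{.}{.5em}{}
\theoremstyle{mathfin}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\begin{document}
\title[A short proof of the Dybvig-Ingersoll-Ross Theorem]{A short proof of
the Dybvig-Ingersoll-Ross Theorem: One portfolio suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Dybvig-Ingersoll-Ross Theorem, that long rates cannot fall, is derived
from the finiteness of a single buy-and-hold portfolio. The only tool is
termwise integration of a positive series. The relation to earlier proofs is
discussed.
\end{abstract}

\maketitle

\section{Introduction}

Absence of arbitrage restricts the way in which the long end of the yield
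curve can move: by a theorem of \citet*{DIR:96}, long forward and zero coupon
rates cannot fall. \citet*{HKT:02} proved this in every model with a
martingale measure, by passing to a forward measure and applying a lemma on
conditional $L^p$-norms. Models in which the long rate does not exist are
treated by \citet*{GS:12} and \citet*{BH:16}. \citet*{KP:12} obtained a
quantitative version by applying Markov's inequality to the deflated return of
a long bond. In this note we prove the theorem of \citet*{HKT:02}, in its full
generality, by adding up these returns. If we invest the amount $1/n^2$ in the
bond with maturity $n$, for every large integer $n$, then the portfolio has
finite cost, so its later value is finite. Hence no return can grow
exponentially in $n$, and the theorem follows.

\section{Bond market models}

We work in the setting of \citet*{HKT:02}. Time is discrete or continuous, and
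$(\Omega,\mathcal F,(\mathcal F_t)_{t\geq0},\mathbb P)$ is a filtered
probability space which need not satisfy the usual conditions. Write $P(t,T)$
for the price at time $t\leq T$ of the zero coupon bond with maturity $T$, and
$B_t$ for the bank account. Only the following properties of the model are
needed:
\begin{enumerate}
\item The processes $B$ and $P(\cdot,T)$ are adapted with values in
$(0,\infty)$.
\item There is a probability measure $Q$, equivalent to $\mathbb P$ on each
$\mathcal F_t$, under which $(P(t,T)/B_t)_{0\leq t\leq T}$ is a martingale for
every $T$.
\end{enumerate}
In particular interest rates may be negative. We put
\[
x_L(t):=\lim_{T\to\infty}P(t,T)^{\frac1T}
\]
whenever this limit exists almost surely; the values $0$ and $\infty$ are
allowed. The rest of this section translates $x_L$ into rates and is not used
in the proof of the theorem.

\subsection{Discrete Case}

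Forward rates $f$ and zero coupon rates $z$ are determined by
\[
P(t,T)=\prod_{i=t}^{T-1}(1+f(t,i))^{-1}=(1+z(t,T))^{-(T-t)}.
\]
The long rates $f_L(t)$ and $z_L(t)$ are their almost sure limits as the
maturity tends to infinity. Since $\ln(1+z(t,T))$ is the average of
$\ln(1+f(t,i))$ over $t\leq i<T$, the existence of $f_L(t)$ implies that
$z_L(t)$ exists and equals $f_L(t)$. If $z_L(t)$ exists, then
$x_L(t)=1/(1+z_L(t))$.

\subsection{Continuous Case}

Here the rates are determined by
\[
P(t,T)=\exp\left(-\int_t^Tf(t,u)\,du\right)=e^{-(T-t)z(t,T)},
\]
provided forward rates exist. Thus $z(t,T)$ is an average of forward rates,
and again $z_L(t)=f_L(t)$ whenever $f_L(t)$ exists. If $z_L(t)$ exists, then
$x_L(t)=e^{-z_L(t)}$.

\section{Long rates cannot fall}

In both cases $x_L(t)$ is a strictly decreasing function of the long rate, so
the Dybvig-Ingersoll-Ross Theorem takes the following form
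\citep[Theorem~3.1]{HKT:02}.

\begin{theorem}\label{dir}
Let $0\leq s\leq t$ and suppose that $x_L(s)$ and $x_L(t)$ exist almost
surely. Then $x_L(t)\leq x_L(s)$ almost surely.
\end{theorem}

\begin{proof}
Summing over the integers $n>t$, put
\[
V:=\sum_{n>t}\frac1{n^2}\,\frac{P(t,n)}{P(s,n)}.
\]
All terms are positive, so we may integrate term by term. The martingale
property gives
\begin{equation}\label{cost}
E_Q\left(\frac{B_s}{B_t}V\right)
=\sum_{n>t}\frac1{n^2}\,E_Q\left(\frac{B_s}{P(s,n)}\,
E_Q\left(\frac{P(t,n)}{B_t}\,\bigg|\,\mathcal F_s\right)\right)
=\sum_{n>t}\frac1{n^2}<\infty.
\end{equation}
Hence $0<V<\infty$ almost surely, under $Q$ and also under $\mathbb P$, as $V$
is $\mathcal F_t$-measurable. No term of the series exceeds its sum, so
\begin{equation}\label{bound}
P(t,n)\leq n^2\,V\,P(s,n)\qquad\text{for all }n>t.
\end{equation}
Take $n$-th roots and let $n\to\infty$. Since $(n^2V)^{1/n}\to1$, we obtain
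$x_L(t)\leq x_L(s)$.
\end{proof}

\section{Comments}

The proof in \citet*{HKT:02} uses a change of measure, a truncation, a family
of test functions, and the conditional forms of Fatou's lemma, H\"older's
inequality and dominated convergence. The closest published argument known to
us is that of \citet*{KP:12}, and the idea of considering the deflated returns
\[
M_n:=\frac{B_s}{B_t}\,\frac{P(t,n)}{P(s,n)},\qquad E_Q(M_n)=1,
\]
is taken from there. They bound the tail of each return by Markov's
inequality, convert this into an estimate for the difference of two yields,
and reach the long rate through upper limits in probability. This gives, in
addition, a sharp rate in probability.

For Theorem~\ref{dir} alone, one can instead follow Markov's inequality by the
Borel-Cantelli lemma to get $\limsup M_n^{1/n}\leq1$. The author recalls this
route from an exercise in M.~Tehranchi's Cambridge course \emph{Advanced
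Financial Models}; the attribution is from memory. Our proof is a shortening
of that argument. Markov's inequality comes from
$1_{\{M_n>n^2\}}\leq M_n/n^2$, and the Borel-Cantelli lemma is proved by
integrating the sum of the left-hand sides. Integrating the sum of the
right-hand sides, a standard device, makes the tail events and both results
unnecessary. What remains is the single expectation~\eqref{cost}.

The series also has a financial meaning. \citet*{HKT:02} observed that the
strategies in the early arbitrage proofs may use information about the future;
for later arbitrage proofs see \citet*{Sch:08} and \citet*{GS:12}. Our $V$ is
the value at time $t$ of $1/(n^2P(s,n))$ bonds of each maturity $n>t$. These
holdings are known at time $s$, and they cost less than $2$ in total. The last
step of the proof shows that $V=\infty$ almost surely on the event that the
long rate falls. On that event the partial sums of $V$, which are values of
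finite portfolios without short positions, increase to infinity while their
cost stays bounded. The theorem therefore remains true, without any martingale
measure or bank account, as soon as these partial sums are bounded in
probability.

Finally, the bound \eqref{bound} does not depend on the existence of long
rates. It shows that both $\liminf_nP(t,n)^{1/n}$ and $\limsup_nP(t,n)^{1/n}$,
taken along the integers, are non-increasing in $t$ in the sense of
Theorem~\ref{dir}. In discrete time the first assertion is the monotonicity of
the upper long zero coupon rate, due to \citet*{GS:12}. The factor $n^2$ in
\eqref{bound} could be replaced by any positive sequence with summable
reciprocals. The following example shows that it cannot be replaced by $n$,
whatever finite random variable takes the place of $V$.

\begin{example}
Let time be discrete, $Q=\mathbb P$, and let $A_2,A_3,\dots$ be independent
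events with $Q(A_n)=1/(n\ln n)$. Let $\mathcal F_0$ be trivial and
$\mathcal F_t=\sigma(A_2,A_3,\dots)$ for $t\geq1$. Put $B_0=B_1=1$,
\[
B_n^{-1}=1+(n\ln n)\,1_{A_n}\qquad\text{for }n\geq2,
\]
and $P(t,T)=E_Q(B_t/B_T\,|\,\mathcal F_t)$. Then $P(0,n)=2$ and
$P(1,n)=B_n^{-1}$ for $n\geq2$, so $x_L(0)=x_L(1)=1$. Since
$\sum Q(A_n)=\infty$, almost surely infinitely many $A_n$ occur, and therefore
\[
\limsup_{n\to\infty}\frac{P(1,n)}{n\,P(0,n)}=\infty\quad\mbox{a.s.}
\]
\end{example}

\begin{thebibliography}{9}

\bibitem[Brody and Hughston(2016)]{BH:16}
\textsc{Brody, D.~C., and L.~P.~Hughston} (2016): Social discounting and the
long rate of interest. \emph{Math. Finance} 26, 306--334. arXiv:1306.5145.

\bibitem[Dybvig et~al.(1996)Dybvig, Ingersoll, and Ross]{DIR:96}
\textsc{Dybvig, P.~H., J.~E.~Ingersoll, and S.~A.~Ross} (1996): Long forward
and zero-coupon rates can never fall. \emph{J. Business} 69, 1--25.

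\bibitem[Goldammer and Schmock(2012)]{GS:12}
\textsc{Goldammer, V., and U.~Schmock} (2012): Generalization of the
Dybvig-Ingersoll-Ross theorem and asymptotic minimality. \emph{Math. Finance}
22, 185--213.

\bibitem[Hubalek et~al.(2002)Hubalek, Klein, and Teichmann]{HKT:02}
\textsc{Hubalek, F., I.~Klein, and J.~Teichmann} (2002): A general proof of
the Dybvig-Ingersoll-Ross theorem: Long forward rates can never fall.
\emph{Math. Finance} 12, 447--451. arXiv:math/0112230.

\bibitem[Kardaras and Platen(2012)]{KP:12}
\textsc{Kardaras, C., and E.~Platen} (2012): On the Dybvig-Ingersoll-Ross
theorem. \emph{Math. Finance} 22, 729--740. arXiv:0901.2080.

\bibitem[Schulze(2008)]{Sch:08}
\textsc{Schulze, K.} (2008): Asymptotic maturity behavior of the term
structure. Bonn Econ Discussion Paper 11/2008, University of Bonn.

\end{thebibliography}

\end{document}
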